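# Formation of Future-Complete Wormholes by Negative-Energy Radiation: a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-sided Schwarzschild black hole irradiated by two smooth beams of negative-energy null dust, without assuming self-similarity or thin shells. For arbitrary beam profiles, we prove that the black hole can be turned into a permanently traversable wormhole if and only if one integral along the beam fronts converges. For equal constant luminosities, this holds exactly when the luminosity exceeds $c^5/2G$. Above this value there is a unique critical injection time. Later injection ends in a curvature singularity. Earlier injection gives an expanding wormhole in which every causal geodesic is future complete, and this outcome is stable under small spherical changes of the beams. We also prove that the self-similar wormholes of Koga, Maeda, Saito and Yoshida lie exactly on the boundary between collapse and inflation, so all of them are nonlinearly unstable.

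## 1 Introduction

A traversable wormhole lets signals pass between two distant regions of spacetime [1]. Its throat defocuses light rays, so in general relativity it needs matter that violates the null energy condition, even when it evolves in time [2,3]. It is natural to ask how much of this matter is needed to make a wormhole and keep it open.

The simplest model consists of two counter-propagating streams of negative-energy null dust. Hayward [4] found the static wormhole of this model by reversing the sign of the energy in Gergely's solution [5]. It has curvature singularities on both sides of the throat, with or without electric charge [6].

Hayward and Koyama [7] showed how to form this wormhole from a Schwarzschild black hole using null shells, following a two-dimensional model [8]. Koga, Maeda, Saito and Yoshida [9] replaced the static final state by a self-similar one. From a numerical fit and a study of radial null geodesics and curvature, they found that future null infinity is regular when the throat is large enough. Their construction needs thin shells and a flux profile tuned to the final state, and they left its stability open. For wormholes supported by a ghost scalar field, simulations show a bifurcation into collapse or inflation [10–12], which suggests that such tuning matters.

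In this paper we treat the formation problem for general smooth beams. The results are as follows.

1. Every self-similar wormhole of Ref. [9] is unstable. An arbitrarily small, compactly supported reduction of the flux makes it collapse (Theorem 1).
2. A single integral decides whether given beams can open the black hole permanently (Theorem 2).
3. The inflating wormholes formed by beams of bounded luminosity are future complete for all timelike and null geodesics (Theorem 3).
4. For steady beams, the threshold luminosity is explicit, and successful formation above it needs no fine tuning (Theorem 4).

The main tool is a comparison principle for the Einstein equations. Wave equations of the form used here appear in the work of Poisson and Israel [13], and well-posedness for two null dusts is studied in Ref. [14]. The notion of a first singularity is taken from Ref. [15]. The use of monotone iteration and an extremal parameter is modelled on the Gelfand problem [16].

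Section 2 sets up the characteristic problem and applies it to the self-similar wormholes. Section 3 treats formation from a black hole, and Section 4 discusses the results. Two appendices contain auxiliary estimates. We set $G=c=1$. The letter $C$ denotes positive constants, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

## 2 Wormhole solutions with colliding null dust

### 2.1 Field equations

We write the metric and the energy-momentum tensor as

$$
g=-\frac{N}{r}\,du\,dv+r^2d\Omega^2,\qquad 
T=-\frac{L_-(u)\,du^2+L_+(v)\,dv^2}{4\pi r^2},\qquad L_\pm\ge0 . \tag{2.1}
$$

With $Y=r^2$, the Einstein equations are

$$
Y_{uv}=-\frac{N}{2Y^{1/2}},\qquad (\ln N)_{uv}=\frac{N}{4Y^{3/2}}, \tag{2.2}
$$

$$
\left(\frac{Y_u}{N}\right)_u=\frac{2L_-}{N},\qquad \left(\frac{Y_v}{N}\right)_v=\frac{2L_+}{N}. \tag{2.3}
$$

These are Eqs. (2.4)–(2.7) of Ref. [9], with $Y=uvA$, $N=\sqrt{uv}\,e^B$, $\tau_u=-2L_-$ and $\tau_v=-2L_+$. By (2.2), $N(Y_u/N)_u$ is independent of $v$ and $N(Y_v/N)_v$ is independent of $u$. The constraints (2.3) therefore need only be imposed on the initial rays.

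The Misner–Sharp mass and the Kretschmann scalar are given by

$$
2m=r+\frac{Y_uY_v}{N},\qquad 
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=\frac{48m^2}{r^6}+\frac{64L_+L_-}{r^2N^2}. \tag{2.4}
$$

### 2.2 Characteristic initial value problem

Let $Q=[0,\infty)^2$, and prescribe smooth positive $Y$ and $N$ on both axes, subject to (2.3). Define

$$
\bar Y=Y(u,0)+Y(0,v)-Y(0,0),\qquad \bar N=\frac{N(u,0)N(0,v)}{N(0,0)} .
$$

Writing $Y=\bar Y-Z$ and $N=\bar Ne^{\phi}$ turns (2.2) into

$$
Z=\int_0^u\!\!\int_0^v\frac{\bar Ne^\phi}{2(\bar Y-Z)^{1/2}},\qquad 
\phi=\int_0^u\!\!\int_0^v\frac{\bar Ne^\phi}{4(\bar Y-Z)^{3/2}} . \tag{2.5}
$$

Both $Z$ and $\phi$ are nondecreasing in each variable, and

$$
Z_{uv}=2Y\phi_{uv}. \tag{2.6}
$$

Picard iteration gives a unique solution, as smooth as the data, on a maximal relatively open past subset of $Q$.

We call the solution *global* if this subset is all of $Q$. Otherwise we say that it *collapses*. For a global solution, set

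$$
K=\sup_Q\phi=\frac12\int_Q\frac{d\mathrm{vol}_2}{r^2},
$$

where $d\mathrm{vol}_2$ is the area element of the $(u,v)$ plane. A global solution is *inflating* if $K<\infty$ and *critical* if $K=\infty$. The first name is explained in Sec. 3.5.

We say that one data set is *stronger* than another if its $\bar Y$ is pointwise at least as large and its $\bar N$ is pointwise at most as large.

**Lemma 1.** *Suppose that $(Y,N)$ exists on a rectangle $[0,u]\times[0,v]$. Then the solution $(\tilde Y,\tilde N)$ with stronger data also exists there, and*

$$
\tilde Y\ge Y,\qquad \tilde N\le N,\qquad \tilde Z_{uv}\le Z_{uv},\qquad \tilde\phi_{uv}\le\phi_{uv}.
$$

*Proof.* The right-hand sides of (2.5) increase with $Z$, $\phi$ and $\bar N$, and decrease with $\bar Y$. Call a continuous pair $(Z_*,\phi_*)$ with $Z_*<\bar Y$ a supersolution if it dominates these right-hand sides. The Picard iterates starting from zero increase and stay below any supersolution, so they converge to the solution. The solution for the weaker data is a supersolution for the stronger data. ∎

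**Lemma 2.** *If the solution collapses, there is a point $(u_*,v_*)$ at which $r\to0$ and near which the Kretschmann scalar is unbounded.*

*Proof.* Choose $(u_*,v_*)$ outside the domain with $u_*+v_*$ minimal. Then $u_*,v_*>0$, and the solution exists on $[0,u_*]\times[0,v_*]$ except at this corner.

Since $Z$ is monotone, $Y$ has a limit at the corner. If the limit were positive, (2.6) would give $\phi\le Z/(2\inf Y)\le C$, and (2.5) would extend the solution to the corner. Hence $Y\to0$.

By (2.3), $Y_u/N$ is nondecreasing in $u$. Since $Y\to0$, it follows that $Y_u<0$ on the whole ray $v=v_*$. Likewise $Y_v<0$ on the ray $u=u_*$.

Every small punctured rectangle ending at the corner is connected and meets both rays. So $Y_uY_v$ cannot be negative throughout it. At a point where $Y_uY_v\ge0$, Eq. (2.4) gives $2m\ge r$, and the Kretschmann scalar is at least $12/r^4$. ∎

After a collapse, no ray with $u\ge u_*$ reaches $v=v_*$, and no ray with $v\ge v_*$ reaches $u=u_*$. The passage is closed in both directions.

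### 2.3 Strictly stronger data

The next lemma shows that global solutions become inflating when their data are strictly strengthened.

**Lemma 3.** *Let $(Y,N)$ and $(\tilde Y,\tilde N)$ be global, the second with stronger data. Assume the following.*

*(a) Both data sets have $\bar Y\asymp(1+u+v)^2$. The weaker one has $\int_0^T\!\int_0^T\bar N=O(T^{3-\delta})$ for some $\delta>0$.*

*(b) For some $\theta\in(0,1)$, we have $\tilde N\le\theta N$ outside a set $S$ on which $\tilde\phi_{uv}$ is integrable.*

*Then $(\tilde Y,\tilde N)$ is inflating.*

*Proof.* Outside $S$ we have $\tilde\phi_{uv}\le\theta\phi_{uv}$ and $\tilde Z_{uv}\le\theta Z_{uv}$. Hence $\tilde\phi\le\theta\phi+C$.

By (2.6) and dominated convergence, the contribution of $S$ to $\tilde Z$ is $o((1+u+v)^2)$ as $u+v\to\infty$. The remaining contribution is at most $\theta Z\le\theta\bar Y$. Therefore $\tilde Y\asymp(1+u+v)^2$, and

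$$
\tilde\phi_{uv}\le \frac{C\bar Ne^{\theta\phi}}{(1+u+v)^3}=\frac{C\,N^\theta\bar N^{1-\theta}}{(1+u+v)^3}.
$$

Since $N=2Y^{1/2}Z_{uv}$ and $Z<\bar Y$, we have $\int_0^T\!\int_0^TN\le CT^3$ for $T\ge1$. Hölder's inequality then gives

$$
\int_0^T\!\!\int_0^TN^\theta\bar N^{1-\theta}\le CT^{3-\delta(1-\theta)}.
$$

Summing over $T=2^j$ shows that $\tilde\phi_{uv}$ is integrable on $Q$. ∎

### 2.4 Instability of the self-similar wormholes

The solutions of Ref. [9] are $Y=uvA(l)$ and $N=\sqrt{uv}\,e^{B(l)}$, with $l=\frac12\ln(v/u)$ and $L_\pm=1/8$. The even functions $A$ and $B$ satisfy

$$
A''=4A+2e^BA^{-1/2},\qquad B''=-e^BA^{-3/2}, \tag{2.7}
$$

with $A(0)=A_{\rm th}\in(0,\frac12)$ and $e^{B(0)}=A_{\rm th}^{1/2}(\frac12-A_{\rm th})$. Their exponent $\gamma$ is defined by $B'(\infty)=1-\gamma$.

The formation model of Ref. [9] uses a future quadrant of this solution. By scaling we take it to be $u,v\ge1$, and in this subsection we put the corner of $Q$ at $(1,1)$.

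We perturb the flux on the ray $u=1$ by $L_+\to L_++\chi(v)$, where $\chi\not\equiv0$ is smooth and compactly supported in $v>1$. We keep $N$ on both initial rays, $Y$ on the ray $v=1$, and $Y_v$ at the corner unchanged. We take $\chi$ small enough that $L_++\chi$ and $Y(1,v)$ stay positive.

**Theorem 1.** *For every $A_{\rm th}\in(0,\frac12)$, the self-similar solution exists for all $l$, has $\gamma>1$, and is critical. If $\chi\le0$, the perturbed solution collapses. If $\chi\ge0$, it is inflating.*

*Proof.* Equation (2.7) gives $B\le B(0)$ and $A\ge A_{\rm th}\cosh2l$. Its nonlinear terms therefore decay exponentially. The solution exists for all $l$, and

$$
A\asymp e^{2|l|},\qquad B=(1-\gamma)|l|+O(1),\qquad \gamma-1=\int_0^\infty e^BA^{-3/2}\,dl>0 .
$$

It follows that $\bar Y\asymp u^2+v^2$ and $\bar N\asymp(uv)^{1-\gamma/2}$. Since $\gamma>1$, these data satisfy condition (a) of Lemma 3. Moreover,

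$$
\phi=B\big(\tfrac12\ln\tfrac vu\big)+B(0)-B\big(\tfrac12\ln u\big)-B\big(\tfrac12\ln v\big)=(\gamma-1)\ln\min(u,v)+O(1). \tag{2.8}
$$

Thus $K=\infty$, while $\phi_{uv}$ is integrable on every strip $u\le u_1$ or $v\le v_1$.

By (2.3), the perturbation leaves $\bar N$ unchanged and adds to $\bar Y$ the function

$$
\Delta(v)=\int_1^v dv'\,N(1,v')\int_1^{v'}\frac{2\chi(v'')}{N(1,v'')}\,dv''=O(v^{3/2}),
$$

which has the sign of $\chi$. The perturbed and unperturbed data are therefore ordered.

Suppose that both solutions are global, and put a tilde on the stronger one. Condition (a) holds for both data sets. We have $\tilde\phi_{uv}\le\phi_{uv}$ everywhere, with strict inequality where $\Delta\neq0$. Hence $\phi-\tilde\phi$ is bounded below by a positive constant on some quadrant $u\ge u_1$, $v\ge v_1$. On this quadrant $\tilde N\le\theta N$ for some $\theta<1$.

On the two remaining strips, $\tilde\phi_{uv}$ is at most its self-similar value, so it is integrable there. By Lemma 3, the stronger solution is inflating.

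If $\chi\ge0$, the perturbed solution is the stronger one and is global by Lemma 1. It is therefore inflating. If $\chi\le0$, the self-similar solution is the stronger one. It is not inflating, so the perturbed solution cannot be global. ∎

The inequality $\gamma>1$ was observed numerically in Ref. [9].

## 3 Formation of a wormhole

### 3.1 Overall strategy and geometries

We start from the Kruskal spacetime of mass $M>0$ and send in one beam from each past null infinity. Let $v$ and $u$ be the advanced times of the right and left exteriors, with origins chosen at the beam fronts. The luminosities $L_+(v)$ and $L_-(u)$ are smooth and nonnegative. They vanish for negative arguments, and neither is identically zero.

The fronts cross inside the black hole at a radius $r_0\in(0,2M)$. Their Kruskal coordinates satisfy $U_0V_0=(1-r_0/2M)e^{r_0/2M}$, so earlier injection corresponds to larger $r_0$. The spacetime has three kinds of region.

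1. *The Schwarzschild region* is $U\le U_0$, $V\le V_0$.

2. *Two Vaidya regions* each contain one beam. The right one has the metric

$$
g=-\Big(1-\frac{2m_+(v)}{r}\Big)dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad m_+=M-\int_0^vL_+ ,
$$

on $v\ge0$, $r\ge R_+(v)$. Its inner boundary is the front $u=0$ of the other beam, which obeys

$$
R_+'=\frac12-\frac{m_+}{R_+},\qquad R_+(0)=r_0 . \tag{3.1}
$$

The left region is the mirror image, with $m_-(u)$ and $R_-(u)$.

3. *The interaction region* is $Q=\{u,v\ge0\}$, where we solve (2.5).

To find the data on the boundary of $Q$, define

$$
E_\pm=\exp\int_0\frac{ds}{2R_\pm(s)} .
$$

Differentiating (3.1) with respect to $r_0$ gives

$$
\frac{\partial R_\pm}{\partial r_0}=\exp\int_0\frac{m_\pm}{R_\pm^2}\,ds=\frac{r_0E_\pm}{R_\pm}. \tag{3.2}
$$

Near $u=0$, label the outgoing rays of the right Vaidya region by $r(u,0)=R_-(u)$, where $R_-$ is continued to $u<0$ with $m_-=M$. The metric then takes the form (2.1) with $N=-Y_u$. Equation (3.2) gives $N(0,v)=(2M-r_0)E_+(v)$, and the left side is analogous. Hence

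$$
\bar Y=R_+^2+R_-^2-r_0^2,\qquad \bar N=(2M-r_0)E_+E_- . \tag{3.3}
$$

Near the lines $u=0$ and $v=0$, all four pieces solve (2.5) with the same smooth data on those lines. The glued metric is therefore smooth, and there are no shells.

If a front reaches $r=0$, we also say that the solution collapses. In that case $R'\le0$ by (3.4) below, so $2m\ge R$ and the curvature again diverges.

### 3.2 Properties of the fronts

We drop the label $\pm$ and call the advanced time $v$. Along a front, $\lambda=2E$ is an affine parameter, because $d\lambda\propto(N/r)\,dv$. From (3.1),

$$
q:=\frac{dR}{d\lambda}=\frac{RR'}{E},\qquad q'=\frac LE\ge0,\qquad q(0)=\frac{r_0}{2}-M . \tag{3.4}
$$

This is the constraint (2.3) for the data (3.3).

We say that a front *escapes* if $q$ becomes positive. Then $RR'$ is eventually bounded below by a positive constant, so $R\to\infty$. Since $R'\ge\frac12-M/R$, we obtain

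$$
R\ge C^{-1}(1+v),\qquad \int_0^\infty\frac{dv}{R^2}<\infty . \tag{3.5}
$$

Equation (3.2) then gives $E\le CR$. If $L$ is bounded, Eq. (3.1) also gives $|R'|\le C$, and so $R\asymp1+v$.

The limiting ray with $r_0=2M$ always escapes, by (3.4). We denote its quantities by hats. Its radius $\hat R$ is nondecreasing.

Escape is an open condition on $r_0$, and it persists when $r_0$ increases. Suppose that the front from $r_0=a$ escapes. Equations (3.2) and (3.5) give, uniformly for $r_0\in[a,2M]$ and $v\ge0$,

$$
0\le\hat R-R\le C(2M-r_0),\qquad 0\le\ln\frac{E}{\hat E}=\int_0^v\frac{\hat R-R}{2R\hat R}\,dv'\le C. \tag{3.6}
$$

Finally, $\partial\bar Y/\partial r_0=2r_0(E_++E_--1)>0$, and $E_\pm$ decrease with $r_0$. **Earlier injection therefore gives stronger data.**

### 3.3 Criterion for permanent traversability

On the expanding part of an escaping front, we regard $q$ as a function of $r$. Define

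$$
I=\int^\infty\frac{dr}{q_+(r)\,q_-(r)},\qquad 
J=\iint_Q\frac{E_+E_-\,du\,dv}{(R_+^2+R_-^2)^{3/2}} . \tag{3.7}
$$

In terms of the null expansions $\theta_\pm=2q_\pm/r$, the first integral is $4\int^\infty dr/(r^2\theta_+\theta_-)$.

Appendix A shows that $I<\infty$ if and only if $J<\infty$. By (3.6), this property does not depend on which escaping fronts are used. We may thus evaluate $I$ on the hatted rays. Its convergence depends only on $M$ and $L_\pm$, and deciding it requires only the ordinary differential equation (3.1).

**Theorem 2.** *If $I=\infty$, the solution collapses for every $r_0\in(0,2M)$. If $I<\infty$, there is an $r_c\in(0,2M)$ such that the solution collapses for $r_0<r_c$ and is global for $r_0\ge r_c$. It is inflating when $r_0$ is close enough to $2M$.*

*Proof.* **A global solution has $I<\infty$.** Both fronts must escape. Otherwise, say, $R_+\le r_0$ for all $v$. Then $Y$ is bounded on the strip $u\le1$, while $N\ge2M-r_0$. So $Z(1,v)$ grows at least linearly and eventually exceeds $\bar Y$, which is impossible.

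Fix $\rho_0>r_0$ and put $\rho_j=2^j\rho_0$. Define $u_j$ and $v_j$ by $R_-(u_j)=R_+(v_j)=\rho_j$, and set

$$
Q_j=[u_j,u_{j+1}]\times[v_j,v_{j+1}],\qquad \phi_j=\phi(u_j,v_j),\qquad 
x_j=\frac{1}{4(8\rho_j^2)^{3/2}}\iint_{Q_j}\bar N .
$$

On $Q_j$ we have $Y\le\bar Y\le8\rho_j^2$ and $\phi\ge\phi_j$. The second equation of (2.5) gives

$$
\phi_{j+1}-\phi_j\ge x_je^{\phi_j}.
$$

The first equation gives $8\rho_j^2>Z(u_{j+1},v_{j+1})\ge16\rho_j^2\,x_je^{\phi_j}$, so $x_je^{\phi_j}\le\frac12$. Since $1-e^{-z}\ge z/2$ for $0\le z\le\frac12$, we find

$$
e^{-\phi_j}-e^{-\phi_{j+1}}\ge\frac{x_j}{2},\qquad\text{and hence}\qquad\sum_jx_j\le2 .
$$

On each front $E\,dv=r\,dr/q$, and $q$ is nondecreasing. Therefore

$$
x_j\ge\frac{C^{-1}(2M-r_0)\,\rho_j}{q_+(\rho_{j+1})\,q_-(\rho_{j+1})}\ge\frac{2M-r_0}{2C}\int_{\rho_{j+1}}^{\rho_{j+2}}\frac{dr}{q_+q_-}.
$$

Summing over $j$ shows that $I<\infty$.

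**If $I<\infty$, early injection gives an inflating solution.** Take $r_0$ close to $2M$. Since $\hat R_\pm\ge2M$, Eq. (3.6) gives $\bar Y\asymp\hat R_+^2+\hat R_-^2$, uniformly in $r_0$. Consequently

$$
\kappa:=\iint_Q\frac{\bar N}{\bar Y^{3/2}}\le C(2M-r_0)\hat J,
$$

and $\bar Y(u',v')\le C\bar Y(u,v)$ whenever $u'\le u$ and $v'\le v$.

Insert $Z_*=\bar Y/2$ and $\phi_*=\ln2$ into the right-hand sides of (2.5). The results are at most $\sqrt2\,C\kappa\bar Y$ and $\sqrt2\,\kappa$, respectively. As $r_0\to2M$ we have $\kappa\to0$, so this pair becomes a supersolution. The solution is then global, with $K\le\ln2$.

**The threshold.** By Lemma 1, the values of $r_0$ giving global solutions form an interval with upper end $2M$. Its infimum $r_c$ is positive. Indeed, $(R^2)'=R-2m\le-M/2$ as long as $R\le M/2\le m$, so a front starting at small $r_0$ reaches $r=0$. Appendix B.1 shows that the solution with $r_0=r_c$ is global. ∎

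**Corollary.** *If one beam has finite total energy and the other has bounded luminosity, the solution collapses for every $r_0$.*

*Proof.* Suppose $\int L_+dv<\infty$. By (3.4), $q_+$ is bounded, so $I\ge C^{-1}\int dr/q_-=C^{-1}\int d\lambda_-$. The last integral diverges because $R_-\le C(1+u)$ forces $E_-\to\infty$. ∎

### 3.4 Global structure of the spacetime

**Theorem 3.** *Suppose that $L_\pm$ are bounded and the solution is inflating. Then:*

*(i) In $Q$, $Y/\bar Y\to1$ as $u+v\to\infty$. Outside the Schwarzschild region, $r$ is bounded away from zero and the Kretschmann scalar is $O(r^{-2})$.*

*(ii) Every timelike or null geodesic of the whole spacetime is future complete.*

*(iii) Every radial light ray entering from either side after the beam front passes through a minimal sphere and reaches infinity on the other side.*

*Proof.* **(i)** Both fronts escape, so $\bar Y\asymp(1+u+v)^2$. Equation (2.6) and dominated convergence give $Z=o(\bar Y)$. Thus $r\asymp1+u+v$ and $N\asymp E_+E_-\le Cr^2$ in $Q$. Also

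$$
Z_u=\int_0^v\frac{N}{2r}\,dv'\le CE_-\int_0^v\frac{E_+}{R_+}\,dv'\le CN .
$$

Since $Y_u=2R_-R_-'-Z_u$, we get $|Y_u|\le C(r+N)$. The same bound holds for $|Y_v|$. As $N\ge2M-r_0$, Eq. (2.4) gives $|m|\le Cr^2$ and the curvature bound. In the right Vaidya region, $|m_+|\le C(1+v)\le Cr$, and the left region is analogous.

**(ii)** Extend the Kruskal coordinates $U,V$ as null coordinates, with $U=U_0e^{u/4M}$ and $V=V_0e^{v/4M}$ in $Q$. Both are nondecreasing along future causal curves. If both were bounded, the curve would have an endpoint in the spacetime. A future-inextendible causal geodesic therefore has $u\to\infty$ or $v\to\infty$. It eventually stays in $Q$ or in one Vaidya region.

Let a dot denote the affine derivative and let $h$ be the angular momentum. Put $W=\epsilon+h^2/r^2$, where $\epsilon=1$ for timelike and $\epsilon=0$ for null geodesics.

*Geodesics in $Q$.* Set $P=(N/r)\dot v$. For a radial null geodesic, $P$ is constant. Otherwise $W>0$, and the geodesic equation together with $(N/r)\dot u\dot v=W$ gives

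$$
d\ln P=\partial_u\ln\frac{NW}{r}\,du
\le\Big[(\ln E_-)'+\phi_u+\frac32\max\Big(-\frac{Y_u}{Y},0\Big)\Big]du . \tag{3.8}
$$

By (2.6) and part (i),

$$
Z_u=\int_0^v2Y\phi_{uv}\,dv'\le CY\phi_u .
$$

In addition, $R_-'\ge0$ beyond some $u_1$. Hence $-Y_u/Y\le C(\mathbf 1_{[0,u_1]}+\phi_u)$.

Along any causal curve $\int\phi_u\,du\le K$, because $\phi_u$ and $\phi_v$ are nonnegative. Integrating (3.8) gives $P\le CE_-$, and so $\dot v\le Cr$. By symmetry $\dot u\le Cr$. Thus

$$
\dot u+\dot v\le C(1+u+v),
$$

and $u+v$ cannot diverge at finite affine parameter.

*Geodesics in the right Vaidya region.* Here $\ddot v=-m_+\dot v^2/r^2+h^2/r^3$. Since $r\ge R_+$ and $m_+\le M$, Eq. (3.1) gives

$$
-\frac{m_+}{r^2}\le\frac{M-m_+}{R_+^2}\le\frac{R_+'}{R_+}+\frac{M}{R_+^2}.
$$

The quantity $\eta=\dot v^2/R_+^2$ therefore obeys

$$
\frac{d\eta}{dv}\le\frac{2M}{R_+^2}\,\eta+\frac{2h^2}{R_+^5}.
$$

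By (3.5), $\eta$ is bounded. Hence $\dot v\le C(1+v)$, and the geodesic is complete. The left region is treated in the same way.

**(iii)** A ray of constant $u\ge0$ comes from the left past null infinity and enters $Q$ with $Y_v=-N<0$. Along it, $Y_v/N$ is nondecreasing and $Y\to\infty$. Its expansion therefore changes sign once, from negative to positive. Rays of constant $v$ behave in the same way. ∎

Where the corresponding flux is nonzero, the minimal spheres in (iii) are throats in the sense of Ref. [2].

### 3.5 Relation between luminosity and the final state

We call the beams *steady* if $L_\pm\to\mu_\pm\in[0,\infty)$ at late advanced times. Define

$$
p_\pm=\frac{1+\sqrt{1+16\mu_\pm}}{2},\qquad \sigma=1-\frac1{p_+}-\frac1{p_-}. \tag{3.9}
$$

The numbers $p_\pm/2$ are the slopes of the homothetic rays of the linear-mass Vaidya metric [17], continued to negative flux.

**Theorem 4.** *Let the beams be steady.*

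*(i) If $\sigma<0$, the solution collapses for every $r_0$. The same holds if $\sigma=0$ and $L_\pm$ are eventually constant.*

*(ii) If $\sigma>0$, there is an $r_c\in(0,2M)$ such that the solution collapses for $r_0<r_c$, is critical for $r_0=r_c$, and is inflating for $r_0>r_c$.*

*(iii) Each inflating solution in (ii) is future causally geodesically complete. It stays inflating and complete under all sufficiently small changes of $r_0$ and of $L_\pm$, the latter measured in the supremum norm.*

*Proof.* For an escaping front, $z=R/v$ is bounded away from $0$ and $\infty$ at late times, and

$$
vz'=\frac12+\frac{\mu+o(1)}{z}-z .
$$

The limiting right-hand side decreases in $z$ and vanishes only at $z=p/2$. Hence $R/v$ and $R'$ both tend to $p/2$, which gives

$$
E=v^{1/p+o(1)},\qquad q=r^{1-1/p+o(1)},\qquad q_+q_-=r^{1+\sigma+o(1)} . \tag{3.10}
$$

So $I=\infty$ for $\sigma<0$, and $I<\infty$ for $\sigma>0$.

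If $\sigma=0$, both $\mu_\pm$ are positive. When $L$ is eventually constant, $m=-\mu(v-v_0)$ at late times for some $v_0$, and $R_*=p(v-v_0)/2$ solves the equation in (3.1). Since

$$
(R-R_*)'=\frac{m\,(R-R_*)}{RR_*}
$$

and $m<0$, the difference $R-R_*$ is bounded. Thus $E\asymp v^{1/p}$ and $q_+q_-\asymp r$, so $I=\infty$. Theorem 2 now proves (i) and provides $r_c$ in (ii).

For $r_0>r_c$, we apply Lemma 3 with the solution at $r_c$ as the weaker one. We take $S=\emptyset$ and $\theta=(2M-r_0)/(2M-r_c)$. Condition (a) holds because $\int_0^T\!\int_0^T\bar N=T^{3-\sigma+o(1)}$ by (3.10). So the solution is inflating.

Appendix B.2 shows that being inflating is an open property in the sense of (iii). Completeness then follows from Theorem 3. Openness also shows that the solution at $r_c$ is not inflating, since otherwise a smaller $r_0$ would give a global solution. It is therefore critical. ∎

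For equal, eventually constant luminosities $\mu$, the condition $\sigma>0$ is $p>2$. Restoring units, a permanent wormhole can be formed if and only if

$$
\boxed{\ \mu>\frac{c^5}{2G}\approx1.8\times10^{52}\ \mathrm W\ } \tag{3.11}
$$

This value is independent of the mass of the black hole.

For these beams and $r_0>r_c$, we have $r\asymp u$ and $N\asymp u^{2/p}$ along the line $u=v$. In terms of the proper time $\tau$ on this line,

$$
r\asymp\tau^{2p/(p+2)} .
$$

The exponent exceeds one, so the expansion is power-law inflation. A self-similar throat instead has $r\propto\tau$.

The threshold also explains the range of $\gamma$ in Ref. [9]. Along a radial light ray, a self-similar wormhole with $\gamma<2$ has $r\asymp\lambda^{2/(2-\gamma)}$, while a steady front has $r=\lambda^{p+o(1)}$. The two exponents agree when

$$
\mu=\frac{\gamma}{2(2-\gamma)^2}.
$$

The regular range $1<\gamma<2$ thus corresponds exactly to $\frac12<\mu<\infty$.

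## 4 Conclusion and discussion

We have determined when smooth beams of negative-energy null dust can turn a two-sided Schwarzschild black hole into a permanent wormhole. The answer is the convergence of the integral $I$ in (3.7). For equal constant luminosities it reduces to the bound (3.11).

Above this bound, every sufficiently early injection produces a smooth wormhole that is future complete for all causal geodesics. The outcome survives small changes of the beams. The thin shells, symmetry between the two sides, self-similarity and tuned flux of Ref. [9] are all unnecessary. The self-similar wormholes themselves lie on the boundary between collapse and inflation, which settles their stability in the negative.

The cost of a permanent wormhole is high. With bounded luminosities, each beam must carry an infinite total amount of negative energy. The areal radius along the fronts also grows faster than linearly in the affine parameter, so the future ends are not asymptotically flat. The white-hole singularity of the initial Kruskal spacetime remains in the past.

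Two questions are left open. We have not proved that the critical solution at $r_0=r_c$ approaches a self-similar wormhole at late times, although Theorem 1 and the matching of exponents suggest it. All our stability statements are restricted to spherical symmetry, and nonspherical perturbations would need different methods.

## Appendix A. Equivalence of the two integrals

Let both fronts escape, and fix $\rho>r_0$. For $r\ge\rho$, put

$$
F_\pm(r)=\frac{\rho^2}{2q_\pm(\rho)}+\int_\rho^r\frac{s\,ds}{q_\pm(s)},\qquad \Pi=F_+F_- .
$$

Since $E\,dv=r\,dr/q$, the function $F_\pm(r)$ is comparable to the integral of $E_\pm$ over the set $\{R_\pm\le r\}$. We also have

$$
(R_+^2+R_-^2)^{-3/2}\asymp\int_{\max(R_+,R_-,\rho)}^\infty r^{-4}\,dr .
$$

Fubini's theorem then gives $J\asymp\int_\rho^\infty\Pi\,r^{-4}dr$.

Because $q_\pm$ are nondecreasing,

$$
F_\pm\ge\frac{r^2}{2q_\pm}=\frac r2F_\pm' .
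$$

Hence $\Pi r^{-4}\ge1/(4q_+q_-)$, and $J<\infty$ implies $I<\infty$.

For the converse, expanding $(F_+-\frac r2F_+')(F_--\frac r2F_-')\ge0$ gives

$$
(r^{-3}\Pi)'+r^{-4}\Pi\le\frac1{2q_+q_-}.
$$

Integrating from $\rho$ and using $\Pi>0$ shows that $I<\infty$ implies $J<\infty$.

## Appendix B. Solutions near the threshold

### B.1 The threshold solution is global

Fix $T>0$, and consider the global solutions with $r_c<r_0\le(r_c+2M)/2$. All constants below are independent of $r_0$.

On $[0,T+2]^2$ we have $Y\le\hat R_+^2+\hat R_-^2\le C$. The function $N$ is nondecreasing in both variables and is at least $2M-r_0$. The inequality $Z<\bar Y$ at $(T+2,T+2)$ therefore bounds $N(T+1,T+1)$ from above. So $N\asymp1$ on $[0,T+1]^2$. In particular $\phi\le C$ there, and

$$
\iint_{[0,T+1]^2}Y^{-3/2}\le C. \tag{B.1}
$$

Take $(u_1,v_1)\in[0,T]^2$ and put $y=Y(u_1,v_1)$. Along $v=v_1$, the function $f=Y_u/N$ satisfies $f(0)=-1$ and $0\le f'\le C$ by (2.3).

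If $f(u_1)>0$, then $f\ge f(u_1)/2$ on an interval of length $f(u_1)/2C$ preceding $u_1$. Positivity of $Y$ at the start of that interval requires $f(u_1)\le C\sqrt y$. In all cases it follows that

$$
Y(u_1+s,v_1)\le C(y+s^2),\qquad 0\le s\le1 .
$$

The same bound holds in the $v$ direction. Since $Y_{uv}<0$,

$$
Y(u_1+s,v_1+s')\le C(y+s^2+s'^2),\qquad 0\le s,s'\le1 .
$$

For $y\le1$, the integral (B.1) is therefore at least $C^{-1}y^{-1/2}$. This gives $Y\ge C^{-1}$ on $[0,T]^2$.

As $r_0\downarrow r_c$, the solutions converge monotonically by Lemma 1. The uniform bounds allow us to pass to the limit in (3.1) and (2.5). Since $T$ is arbitrary, the solution at $r_c$ is global.

### B.2 Inflating solutions are stable

Consider an inflating solution with steady beams and $\sigma>0$. Change $r_0$ and $L_\pm$ by at most $\varepsilon$, within the class of Sec. 3.1, and put tildes on the perturbed quantities.

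Fix $\varepsilon_0$ so small that the profiles $\max(L_\pm-\varepsilon_0,0)$ still have $\sigma>0$ and their fronts from $r_0-\varepsilon_0$ escape. For $\varepsilon\le\varepsilon_0$, the perturbed fronts lie above these fronts by (3.1). Uniformly in the perturbation, we then have

$$
\tilde R_\pm(s)\asymp1+s,\qquad \tilde E_\pm(s)\le C(1+s)^{b_\pm},
$$

with positive exponents satisfying $b_++b_-<1$. The data converge locally uniformly as $\varepsilon\to0$. For small $\varepsilon$, the perturbed $\bar Y$ is therefore uniformly comparable to $(1+u+v)^2$.

Set $y=Y/\bar Y$, $w=\bar N\bar Y^{-3/2}$ and $H=\bar Y(u',v')/\bar Y(u,v)$, where primes mark the integration variables. Equation (2.5) becomes

$$
\phi=\frac14\int_0^u\!\!\int_0^vw\,e^\phi y^{-3/2},\qquad 
1-y=\frac12\int_0^u\!\!\int_0^vHw\,e^\phi y^{-1/2}.
$$

The perturbed coefficients satisfy

$$
\tilde w\le\frac{C(1+u)^{b_-}(1+v)^{b_+}}{(1+u+v)^3}\in L^1(Q),\qquad 
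\tilde H\le C\,\frac{(1+u'+v')^2}{(1+u+v)^2}.
$$

By dominated convergence, the integrals of $|\tilde w-w|$ and $|\tilde H\tilde w-Hw|$ over $[0,u]\times[0,v]$ tend to zero with $\varepsilon$, uniformly in $(u,v)$.

The unperturbed $\phi$ is bounded, and $y_{\min}=\inf y>0$ by Theorem 3(i). Let $D=|\tilde\phi-\phi|+|\tilde y-y|$. On any rectangle where $D\le y_{\min}/2$,

$$
D\le o(1)+C\int_0^u\!\!\int_0^vwD .
$$

Gronwall's inequality in two variables gives $D\le o(1)\exp(C\iint_Qw)$, which is less than $y_{\min}/4$ for small $\varepsilon$. By continuity and Lemma 2, this bound holds on all of $Q$. The perturbed solution is thus global with bounded $\tilde\phi$, so it is inflating.
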